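\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1. }}{\hfill$\Box$\par\bigskip}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\E{{\mathsf E}}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\cL{{\mathcal L}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\cD{{\mathcal D}}
\def\Cf{{\mathcal C}}

\title{On Heilbronn's exponential sum over intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give two upper bounds for Heilbronn's exponential sum over an arbitrary interval of length $N\le p$.
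They improve the previous estimates by a power of $p$ when $p^{1/2+\eps}\le N\le p^{1-\eps}$,
and for $N=p$ they contain the best known bound for the complete sum.
An application to Fermat quotients is included.
}

\section{Introduction}

For a prime $p$ and integers $a$, $M$ and $1\le N\le p$ put
$$
  S(a;M,N)=\sum_{M<n\le M+N} e^{2\pi i\cdot \frac{an^p}{p^2}} \,.
$$
Heilbronn's sum is $S(a)=S(a;0,p)$.
Heath--Brown \cite{H} was the first to show that it exhibits cancellation,
and Heath--Brown and Konyagin \cite{HK} proved that $|S(a;M,N)|\ll p^{5/8}N^{1/4}$ for $p\nmid a$.
Shkredov \cite{Sh1} sharpened this as follows.

\begin{theorem}
If $p\nmid a$, then
$|S(a;M,N)|\ll p^{\frac{21}{34}}N^{\frac14}\log^{\frac5{34}}p$.
In particular, $|S(a)|\ll p^{\frac{59}{68}}\log^{\frac5{34}}p$.
\label{t:old}
\end{theorem}

For the complete sum the best bound known to us is a later result of the same author, \cite[Theorem 16]{Sh2}.

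\begin{theorem}
If $p\nmid a$, then $|S(a)|\ll p^{\frac56}\log^{\frac16}p$.
\label{t:5/6}
\end{theorem}

Our main result strengthens Theorem \ref{t:old} and extends Theorem \ref{t:5/6} to intervals.

\begin{theorem}
Let $p$ be a prime, $p\nmid a$, and let $M$ and $1\le N\le p$ be integers. Then
\begin{equation}\label{f:main1}
  |S(a;M,N)|\ll p^{\frac13}N^{\frac12}\log^{\frac16}p
\end{equation}
and
\begin{equation}\label{f:main2}
  |S(a;M,N)|\ll p^{\frac1{16}}N^{\frac78}\,.
\end{equation}
Both bounds remain true if the $n$th term is multiplied by $\chi(n)$,
where $\chi$ is any Dirichlet character modulo $p$.
\label{t:main}
\end{theorem}

Let us compare this with what the completion method gives.
Write $\G$ for the group of $p$th powers of units modulo $p^2$.
Theorem \ref{t:old} rests on the inequality $|S(a;M,N)|\ll \E(\G)^{1/4}N^{1/4}$, where $\E$ is the additive energy.
Further estimates for $\E(\G)$ can be found in \cite{SSV} and \cite{Tw}.
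To match (\ref{f:main1}) in this way one would need, up to logarithms, $\E(\G)\ll p^{4/3}N$,
and as far as we know even $\E(\G)\ll p^{7/3}$ is open.
A bound $p^{5+o(1)}$ for the sixth moment of the complete sums, taken over the cosets of $\G$ (cf.\ \cite{Tw}),
leads by H\"older's inequality to $p^{2/3+o(1)}N^{1/6}$.
This is trivial for $N\le p^{4/5}$, and (\ref{f:main1}) is smaller by a factor $(p/N)^{1/3}p^{o(1)}$.

Estimate (\ref{f:main2}) is the better of our two bounds for $N\le p^{13/18}$,
and it saves a power of $p$ for all $N\ge p^{1/2+\eps}$.
Completion would give this range if one assumed square--root cancellation in all the sums $S(a)$.
The inequality $|S(a;M,N)|\ll\E(\G)^{1/4}N^{1/4}$ cannot go below $N=p^{2/3}$, because $\E(\G)\gg p^2$.

One expects that $|S(a;M,N)|\le N^{1/2}p^{o(1)}$, and we fall well short of this.
In particular, at the endpoint $N=p$ we recover Theorem \ref{t:5/6} but do not improve it.
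What is new is the estimate for shorter intervals.

For $p\nmid n$ one has $(n^p-n)/p=nq(n)$, where $q(n)=(n^{p-1}-1)/p$ is the Fermat quotient.
Theorem \ref{t:main} implies that $nq(n)$ is uniformly distributed modulo $p$
on every interval of length $p^{1/2+\eps}$, see Corollary \ref{c:Fermat}.

\bigskip

We briefly describe the argument.
After a Fourier transform, the restriction to an interval replaces $\G$ by a union of about $p/N$ of its cosets.
We treat this union as an approximate multiplicative group instead of estimating the cosets one at a time.
Both bounds then depend on how often a polynomial such as the truncated logarithm
meets a whole family of lines.
Applying the lemma of \cite{HK} to the lines directly loses a power of their number.
Proposition \ref{p:rich} avoids the loss by allowing the curve to move as well as the line.

The auxiliary polynomial in $X$, $X^p$ and the truncated logarithm goes back to \cite{H}, \cite{HK}.
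The idea of letting such a polynomial vanish identically, and of studying its irreducible factors,
is taken from Lewko \cite{Lewko} and from Cochrane, Cochrane and Spencer \cite{CCS}.
We also use Lewko's incidence theorem.
The passage from the third energy to exponential sums is Shkredov's eigenvalue method \cite{Sh2}.
The shifts by products and the induction on the length in the proof of (\ref{f:main2})
come from the Burgess method, see \cite[Chapter 12]{IK}.

\section{Definitions}

All implied constants are absolute, so we may and do assume that $p$ is large.
Put $R=\Z/p^2\Z$, and write $\psi(z)=e^{2\pi iz/p^2}$ for $z\in R$ and $e_p(x)=e^{2\pi ix/p}$ for $x\in\F_p$.
The class of $x^p$ in $R$ depends only on $x$ modulo $p$, and we denote it by $[x]$.
Thus $[xy]=[x][y]$, $[x]\equiv x \pmod p$, $[-x]=-[x]$ and $\G=\{[x] : x\in\F_p^*\}$.
Every unit of $R$ has a unique representation $[x](1+pu)$ with $x\in\F_p^*$, $u\in\F_p$.

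For $Q\subseteq R$ let $(Q\circ Q)(d)$ be the number of pairs $q,q'\in Q$ with $q-q'=d$,
and let $\Cf_3(Q)(\alpha,\beta)$ be the number of $z\in Q$ with $z+\alpha,\,z+\beta\in Q$.
The energies of $Q$ are
$$
  \E(Q)=\sum_d (Q\circ Q)(d)^2\,,\qquad
  \E_3(Q)=\sum_d (Q\circ Q)(d)^3=\sum_{\alpha,\beta}\Cf_3(Q)(\alpha,\beta)^2\,.
$$

For odd $L=2\ell+1\le p$ the Fej\'er kernel on $\F_p$ is
\begin{equation}\label{f:Fejer}
  F_L(y)=\frac1{pL}\Big(\sum_{|j|\le\ell}e_p(jy)\Big)^2
        =\frac1p\sum_{|u|<L}\Big(1-\frac{|u|}{L}\Big)e_p(uy)\,.
\end{equation}
It is nonnegative and has total mass $1$.
Representing $y$ by an integer with $|y|<p/2$, we have $F_L(y)\le p/(4Ly^2)$ for $y\ne0$,
and $F_L(y)\gg L/p$ for $|y|\le p/(2L)$.
The upper bound gives
\begin{equation}\label{f:Fejer_moment}
  \sum_y F_L(y)|y|^{1/2}\le 3(p/L)^{1/2}\,.
\end{equation}

Let $\cL$ be the additive group of polynomials of degree at most one over $\F_p$.

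\begin{definition}
A polynomial $\Phi\in\F_p[X]$ is {\rm admissible} if $\deg\Phi\le p$ and
\begin{equation}\label{f:admissible}
  \Phi'(X)=(X^p-X)\sum_{i=1}^s\frac{c_i}{X+b_i}\,,
\end{equation}
where $1\le s\le4$, the $b_i\in\F_p$ are distinct and $c_i\in\F_p^*$.
\end{definition}

A nonzero multiple of an admissible polynomial is admissible.

\section{Preliminaries}

We begin with the two examples which will be needed.

\begin{lemma}
The following polynomials have integer coefficients, and their reductions modulo $p$ are admissible:
$$
  \varphi(X)=\frac{X^p+(1-X)^p-1}{p}\,,
$$
$$
  \Phi_{\bf b}(X)=\frac{(X+b_1)^p+(X+b_2)^p-(X+b_3)^p-(X+b_4)^p}{p}\,.
$$
Here $0<b_i<p$ are integers with $b_1+b_2=b_3+b_4$ and $\{b_1,b_2\}\ne\{b_3,b_4\}$.
\label{l:examples}
\end{lemma}
\begin{proof}
Integrality follows from the congruence $(X+b)^p\equiv X^p+b \pmod p$.
Over $\F_p$ we have
$$
  (X+b)^{p-1}=1+\frac{X^p-X}{X+b}\,,
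$$
and so both derivatives have the form (\ref{f:admissible}).
For $\Phi_{\bf b}$ note that $\{b_1,b_2\}$ and $\{b_3,b_4\}$ are disjoint, so that $c_i\in\{\pm1,\pm2\}$.
\end{proof}

The next result is part of \cite[Theorem 1]{Lewko}.
A similar estimate was found independently by Miao and Xie \cite{MX}.

\begin{theorem}
The number of incidences between $m$ points and $k$ lines in $\F_p^2$ is at most
$3(mk)^{2/3}+m+k+mk/p$.
\label{t:ST}
\end{theorem}

For the rest of this section fix an admissible $\Phi$.
In the notation of (\ref{f:admissible}) put
$$
  \pi(X)=\prod_{i=1}^s(X+b_i)\,,\qquad \kappa(X)=\pi(X)\sum_{i=1}^s\frac{c_i}{X+b_i}\,,
$$
and consider the derivation
$$
  \cD=\pi(X)\frac{\partial}{\partial X}+(Y-X)\kappa(X)\frac{\partial}{\partial Z}\,.
$$
For $g\in\cL$ and a polynomial $\Psi(X,Y,Z)$ write
$$
  \Psi_g(X)=\Psi\big(X,\,X^p,\,\Phi(X)+g(X^p)\big)\,.
$$
Since $X^p$ has zero derivative, the chain rule gives
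\begin{equation}\label{f:chain}
  (\cD\Psi)_g=\pi\cdot(\Psi_g)'\,.
\end{equation}
The point is that the same $\cD$ serves for all $g$.

\begin{lemma}
Let $\Psi\in\F_p[X,Y,Z]$ be nonzero, with $\deg_X\Psi\le A<p$ and $\deg_Z\Psi\le B<p$.
Then $\Psi_g$ is the zero polynomial for at most $B(2A+4)/p$ elements $g\in\cL$.
\label{l:Bezout}
\end{lemma}
\begin{proof}
Let $\K=\F_p(Y)$.
The substitution $Y=X^p$ makes $\F_p(X)$ an extension of $\K$ with basis $1,X,\dots,X^{p-1}$.
The map $G\mapsto G_g$ extends to a surjective homomorphism $\K[X,Z]\to\F_p(X)$, and (\ref{f:chain}) remains valid.
Its kernel ${\mathfrak m}_g$ is a maximal ideal of codimension $p$ over $\K$.
This ideal contains $Z-\Phi(X)-g(Y)$, so different $g$ give different ideals.

If $\Psi_g=0$, then some irreducible factor $G$ of $\Psi$ in $\K[X,Z]$ lies in ${\mathfrak m}_g$.
By (\ref{f:chain}) so does $\cD G$.
Put $\alpha=\deg_XG$ and $\beta=\deg_ZG$.
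We have $\beta\ge1$, because ${\mathfrak m}_g$ contains no nonzero element of $\K[X]$ of degree less than $p$.

We claim that $G$ does not divide $\cD G$.
Suppose that it does, and divide $G$ by its leading coefficient in $Z$ to get
$$
  G_0=Z^\beta+\gamma(X)Z^{\beta-1}+\dots\in\K(X)[Z]\,.
$$
Then $G_0$ divides $\cD G_0$.
The latter has degree less than $\beta$ in $Z$, so it is zero.
From the coefficient of $Z^{\beta-1}$ we find
$$
  \gamma'(X)=-\beta\,(Y-X)\sum_{i=1}^s\frac{c_i}{X+b_i}\,.
$$
The right--hand side has residue $-\beta c_1(Y+b_1)$ at $X=-b_1$, which is nonzero as $1\le\beta<p$.
But all residues of a derivative vanish.
This proves the claim.

Thus $G$ and $\cD G$ are coprime, and the degrees of $\cD G$ in $X$ and $Z$ are at most $\alpha+4$ and $\beta$.
B\'ezout's theorem on ${\mathbb P}^1\times{\mathbb P}^1$ gives
$$
  \dim_\K \K[X,Z]/(G,\cD G)\le\alpha\beta+(\alpha+4)\beta\le\beta(2A+4)\,.
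$$
By the Chinese remainder theorem, $G$ belongs to at most $\beta(2A+4)/p$ of the ideals ${\mathfrak m}_g$.
It remains to sum over the irreducible factors of $\Psi$.
\end{proof}

For $\cB\subseteq\cL$ and $g\in\cL$ put
$$
  \nu_\cB(g)=|\{x\in\F_p ~:~ \Phi(x)+g(x)=b(x) \mbox{ for some } b\in\cB\}|\,.
$$
The following proposition is the main tool of the paper.

\begin{proposition}
Let $\cB\subseteq\cL$, $|\cB|=n\ge1$, and let $r\ge4n$. Then
$$
  |\{g\in\cL ~:~ \nu_\cB(g)\ge r\}|\ll\frac{p^2n^2}{r^3}\,.
$$
\label{p:rich}
\end{proposition}
\begin{proof}
Denote the left--hand side by $k$.
We may assume that $r\le p$, since otherwise $k=0$.

Suppose first that $r\le16\sqrt{pn}$.
There are at most $m=pn$ points of the form $(x,b(x)-\Phi(x))$ with $x\in\F_p$, $b\in\cB$,
and the line $y=g(x)$ contains $\nu_\cB(g)$ of them.
By Theorem \ref{t:ST},
$$
  kr\le3(mk)^{2/3}+m+k+nk\,.
$$
As $k+nk\le kr/2$ and $r^2\ll m$, we obtain $k\ll m^2r^{-3}+mr^{-1}\ll m^2r^{-3}$.

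Now let $r>16\sqrt{pn}$, and put
$$
  B=\lceil 35pn/r\rceil\,,\qquad A=\lceil 6pB/r\rceil\,.
$$
Then $B\le36pn/r$ and
\begin{equation}\label{f:AB}
  6B\le A\le 7pB/r\le 252\,p^2n/r^2<p\,,\qquad 5nA\le B^2\,.
\end{equation}
We look for a nonzero $\Psi\in\F_p[X,Y,Z]$ with $\deg_X\Psi\le A$ and $\deg_Y\Psi,\deg_Z\Psi\le B$ such that
\begin{equation}\label{f:conditions}
  (\cD^j\Psi)(X,X,b(X))=0 \quad\mbox{in } \F_p[X]\,,\qquad 0\le j<A\,,\quad b\in\cB\,.
\end{equation}
The total degree of $\Psi$ is at most $2A$, and $\cD$ raises it by at most $3$.
Hence each polynomial in (\ref{f:conditions}) has degree less than $5A$,
and we have imposed at most $5nA^2$ homogeneous linear conditions.
There are more than $AB^2\ge5nA^2$ unknown coefficients, so $\Psi$ exists.

Take $g$ with $\nu_\cB(g)\ge r$.
Let $x\in\F_p$ satisfy $\pi(x)\ne0$ and $\Phi(x)+g(x)=b(x)$ for some $b\in\cB$.
There are at least $r-4\ge r/2$ such $x$.
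Since $x^p=x$, formulas (\ref{f:chain}) and (\ref{f:conditions}) show that
$(\pi\frac{d}{dX})^j\Psi_g$ vanishes at $x$ for all $j<A$.
If $\Psi_g$ vanished at $x$ to an exact order $j<A$,
this value would be a nonzero multiple of $j!\,\pi(x)^j$, which is not zero because $A<p$.
So $\Psi_g$ vanishes at $x$ to order at least $A$.
Counted with multiplicity, it has at least
$$
  rA/2\ge3pB>A+2pB\ge\deg\Psi_g
$$
zeros, and therefore $\Psi_g=0$.
Lemma \ref{l:Bezout} and (\ref{f:AB}) now give $k\ll AB/p\ll p^2n^2r^{-3}$.
\end{proof}

We will apply the proposition to families of lines with small doubling.

\begin{corollary}
Let $\cP=-\cP\subseteq\cL$ be nonempty, with $|\cP+\cP|\le4|\cP|$. Put
$$
  \rho(g)=|\{(x,b)\in\F_p\times\cP ~:~ \Phi(x)+g(x)=b(x)\}|
$$
and $\cW_\tau=\{g\in\cL : \rho(g)\ge\tau\}$.
Then for $\tau\ge32|\cP|$ we have
\begin{equation}\label{f:level}
  |\cW_\tau+\cP|\ll p^2|\cP|^2\tau^{-3}\,.
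\end{equation}
In particular, for every $g\in\cL$,
\begin{equation}\label{f:pointwise}
  \rho(g)\ll p^{2/3}|\cP|^{1/3}+|\cP|\,.
\end{equation}
\label{c:box}
\end{corollary}
\begin{proof}
If $l\ge1$ elements of $\cP$ take the same value at $x$,
then at least $l-1$ nonzero elements of $\cP-\cP$ vanish at $x$.
A nonzero element of $\cL$ has at most one root.
Hence $\rho(g)\le\nu_\cP(g)+4|\cP|$.
So for $g\in\cW_\tau$ and $b\in\cP$ we get
$$
  \nu_{\cP+\cP}(g+b)\ge\nu_\cP(g)\ge\tau/2\ge4|\cP+\cP|\,.
$$
Now (\ref{f:level}) follows from Proposition \ref{p:rich} with $\cB=\cP+\cP$.
If $\rho(g)\ge32|\cP|$, take $\tau=\rho(g)$ and use $|\cW_\tau+\cP|\ge|\cP|$ to obtain (\ref{f:pointwise}).
\end{proof}

\section{The proof of the main result}

First we show that a progression of cosets of $\G$ satisfies the same third energy bound as $\G$ itself.

\begin{theorem}
Let $L=2\ell+1\le p^{1/3}$, $\lambda\in\F_p^*$ and $J=\{\lambda j : |j|\le\ell\}$. Put
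$$
  Q=\{[x](1+pu) ~:~ x\in\F_p^*\,,~u\in J\}\,.
$$
Then $\E_3(Q)\ll p^3L^3\log p$.
\label{t:E3}
\end{theorem}
\begin{proof}
We have $|Q|=(p-1)L$, so $d=0$ contributes at most $p^3L^3$ to $\E_3(Q)$.

Let $d=pw\ne0$.
The equation $[x](1+pu)-[x'](1+pv)=d$ forces $x=x'$ and $x(u-v)=w$.
Thus $(Q\circ Q)(d)\le L^2$, and these $d$ contribute at most $pL^6$.

Finally, let $d=[y](1+pw)$ be a unit.
Since $\G Q=Q=-Q$, the number $(Q\circ Q)(d)$ equals the number of representations
$1+pw=[x](1+pu)+[1-x](1+pv)$ with $x\ne0,1$ and $u,v\in J$.
This equation is equivalent to
$$
  \varphi(x)+ux+v(1-x)=w \quad\mbox{in } \F_p\,.
$$
Apply Corollary \ref{c:box} with $\Phi=\varphi$ and $\cP=\{uX+v(1-X) : u,v\in J\}$, so that $|\cP|=L^2$.
Regarding $-w$ as a constant polynomial, we have $(Q\circ Q)(d)\le\rho(-w)$.
The polynomials $-w+uX$ with $w\in\F_p$, $u\in J$ are distinct.
So (\ref{f:level}) gives
$$
  L\cdot|\{w\in\F_p ~:~ \rho(-w)\ge\tau\}|\ll p^2L^4\tau^{-3}\,,\qquad\tau\ge32L^2\,.
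$$
As $\rho\le pL^2$, summation over dyadic values of $\tau$ yields
$$
  \sum_w\rho(-w)^3\ll pL^6+p^2L^3\log p\ll p^2L^3\log p\,.
$$
Each $w$ corresponds to $p-1$ units $d$, and the theorem follows.
\end{proof}

Fix $a$ with $p\nmid a$ and a Dirichlet character $\chi$ modulo $p$.
Put $h(x)=\chi(x)\psi(a[x])$, and for an interval $I$ of integers write $h(I)=\sum_{n\in I}h(n)$.
It is enough to estimate $h(I)$, since for principal $\chi$ this differs from the untwisted sum by at most $1$.

\begin{corollary}
For odd $L\le p^{1/3}$ and any $n\in\F_p$,
$$
  \Big|\sum_{x\in\F_p}h(x)F_L(x-n)\Big|\ll p^{-1/6}L^{1/2}\log^{1/6}p\,.
$$
\label{c:smooth}
\end{corollary}
\begin{proof}
Take $Q$ as in Theorem \ref{t:E3} with $\lambda=a^{-1}$, and let $T$ be the matrix $(\psi(axy))_{x,y\in Q}$.
Its operator norm satisfies
$$
  \|T\|^6\le{\rm tr}\,(TT^*)^3
  =\sum_{x_i,y_i\in Q}\psi\big(a(x_1-x_2)(y_1-y_3)+a(x_2-x_3)(y_2-y_3)\big)\,,
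$$
and the last sum is equal to
$$
  \sum_{\alpha,\beta\in R^2}\Cf_3(Q)(\alpha_1,-\alpha_2)\,\Cf_3(Q)(\beta_1,\beta_2)\,
  \psi\big(a(\alpha_1\beta_1+\alpha_2\beta_2)\big)\,.
$$
Since $a$ is a unit, the Cauchy--Schwarz inequality and Parseval's identity on $R^2$ bound this by $p^2\E_3(Q)$.
Hence $\|T\|\ll p^{5/6}L^{1/2}\log^{1/6}p$.

Define $f$ on $Q$ by $f([x](1+pu))=\chi(x)e_p(-aun)$. Then
\begin{eqnarray*}
  \sum_{q,q'\in Q}f(q)f(q')\psi(aqq')
  &=&(p-1)\sum_{x\ne0}h(x)\Big(\sum_{u\in J}e_p(au(x-n))\Big)^2\\
  &=&(p-1)pL\sum_x h(x)F_L(x-n)\,.
\end{eqnarray*}
The left--hand side has modulus at most $\|T\|\,|Q|=\|T\|(p-1)L$, which gives the result.
\end{proof}

For $0<\theta<1$ let $\Delta_\theta$ be the maximum of $|h(I)|/|I|^\theta$ over all intervals with $1\le|I|\le p$.
The difference $h(I)-h(I+y)$ is a difference of two sums over intervals of length $|y|$. Hence
\begin{equation}\label{f:shift}
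  |h(I)-h(I+y)|\le2\Delta_\theta|y|^\theta\,,\qquad|y|\le p\,.
\end{equation}

\medskip

\begin{proof}[Proof of (\ref{f:main1})]
Let $\Delta=\Delta_{1/2}$ be attained on an interval $I$ of length $N$.
We have to show that $\Delta\ll p^{1/3}\log^{1/6}p$.
Trivially $\Delta\le N^{1/2}$, so we may assume that $N\ge146p^{2/3}$.
Let $L$ be the least odd integer with $L\ge144p/N$.
Then $L\le146p/N\le p^{1/3}$.
By (\ref{f:shift}) and (\ref{f:Fejer_moment}),
$$
  \Big|h(I)-\sum_{|y|<p/2}F_L(y)h(I+y)\Big|\le6\Delta(p/L)^{1/2}\le\frac12\Delta N^{1/2}=\frac12|h(I)|\,.
$$
Using Corollary \ref{c:smooth} for each $n\in I$, we obtain
$$
  \Delta N^{1/2}\le2\sum_{n\in I}\Big|\sum_xh(x)F_L(x-n)\Big|
  \ll Np^{-1/6}L^{1/2}\log^{1/6}p\ll p^{1/3}N^{1/2}\log^{1/6}p\,,
$$
as required.
\end{proof}

\begin{proof}[Proof of (\ref{f:main2})]
Now let $\Delta=\Delta_{7/8}$ be attained on an interval $I$ of length $N$.
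We have to show that $\Delta\ll p^{1/16}$.
Since $\Delta\le N^{1/8}$, we may assume that $U:=N^2/p\ge1$. Put
$$
  H=\lfloor U^{1/4}\rfloor\,,\qquad K=\lfloor N/(8H)\rfloor\,.
$$
As $H\le N^{1/4}$ and $p$ is large, we have $K\ge2$ and $K\gg N/H$.
For $1\le k\le K$ and $1\le b\le H$, inequality (\ref{f:shift}) gives
$$
  |h(I)-h(I+kb)|\le2\Delta(N/8)^{7/8}\le\frac12|h(I)|\,.
$$
Averaging over $k$ and $b$, we get
$$
  |h(I)|\le\frac2{KH}\sum_{x\in I}\sum_{k=1}^K\Big|\sum_{b=1}^Hh(x+kb)\Big|\,.
$$
By the Cauchy--Schwarz inequality, the fourth power of the inner sum has modulus at most $2H$ times the nonnegative number
$$
  \sum_{m}\Big|\sum_{b_1+b_2=m}h(x+kb_1)h(x+kb_2)\Big|^2=\sum_{\bf b}h_{\bf b}(x,k)\,.
$$
Here ${\bf b}$ runs over the solutions of $b_1+b_2=b_3+b_4$ with $1\le b_i\le H$, and
$$
  h_{\bf b}(x,k)=h(x+kb_1)\,h(x+kb_2)\,\overline{h(x+kb_3)}\;\overline{h(x+kb_4)}\,.
$$

Let $L_1$ and $L_2$ be the largest odd integers not exceeding $p/N$ and $p/K$.
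For suitable integers $x_0$, $k_0$ we have $F_{L_1}(x-x_0)\gg1/N$ on $I$
and $F_{L_2}(k-k_0)\gg1/K$ for $1\le k\le K$.
H\"older's inequality and positivity therefore yield
\begin{equation}\label{f:fourth}
  \Big(\frac{|h(I)|}{N}\Big)^4\ll\frac1{H^3}\sum_{\bf b}\Sigma({\bf b})\,,
\end{equation}
where
$$
  \Sigma({\bf b})=\sum_{x\in\F_p}\sum_{k\in\F_p^*}F_{L_1}(x-x_0)F_{L_2}(k-k_0)\,h_{\bf b}(x,k)\,.
$$
There are at most $2H^2$ quadruples with $\{b_1,b_2\}=\{b_3,b_4\}$.
For these we use $|\Sigma({\bf b})|\le1$.

Take any other quadruple and substitute $x=kt$.
Since $[kt+kb]=[k][t+b]$, we have
$$
  h_{\bf b}(kt,k)=\eta(t)\,e_p\big(ak\Phi_{\bf b}(t)\big)\,,
$$
where $\eta(t)=\chi(t+b_1)\chi(t+b_2)\overline{\chi}(t+b_3)\overline{\chi}(t+b_4)$ does not depend on $k$.
Thus, for fixed $t$, the phase is linear in $k$.
Expanding both kernels by (\ref{f:Fejer}), we find
$$
  |\Sigma({\bf b})|\le\frac1{p^2}\sum_{|u|<L_1}\sum_{|v|<L_2}\sum_{t\in\F_p}
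  \Big|\sum_{k\in\F_p^*}e_p\big(k(a\Phi_{\bf b}(t)+ut+v)\big)\Big|
  \le\frac{\rho(0)+|\cP|}{p}\,.
$$
Here $\rho$ is the function from Corollary \ref{c:box} for the admissible polynomial $a\Phi_{\bf b}$ and the set
$$
  \cP=\{uX+v ~:~ |u|<L_1\,,~|v|<L_2\}\,,
$$
whose listed elements are distinct because $L_1,L_2\le p/2$.
We have $|\cP|\ll p^2/(NK)\ll pH/U$ and $H\le U$.
So (\ref{f:pointwise}) gives $|\Sigma({\bf b})|\ll(H/U)^{1/3}$.

There are at most $H^3$ quadruples in all, and (\ref{f:fourth}) becomes
$$
  \Big(\frac{|h(I)|}{N}\Big)^4\ll\frac1H+\Big(\frac HU\Big)^{1/3}\ll U^{-1/4}\,.
$$
Hence $\Delta N^{7/8}=|h(I)|\ll NU^{-1/16}=p^{1/16}N^{7/8}$.
Theorem \ref{t:main} is proved.
\end{proof}

We finish with the application mentioned in the introduction.

\begin{corollary}
For any integers $M$ and $1\le N\le p$, each of the sequences
$$
  \frac{n^p}{p^2} \qquad\mbox{and}\qquad \frac{n^p-n}{p^2}\,,\qquad M<n\le M+N\,,
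$$
has discrepancy modulo one at most
$$
  O\Big(\min\big\{p^{\frac13}N^{-\frac12}\log^{\frac76}p\,,~p^{\frac1{16}}N^{-\frac18}\log p\big\}\Big)\,.
$$
\label{c:Fermat}
\end{corollary}
\begin{proof}
For the first sequence apply the Erd\H{o}s--Tur\'an inequality with frequencies $1\le a<p$,
together with Theorem \ref{t:main}.
For the second, the exponential sums carry the extra factor $e^{-2\pi ian/p^2}$.
Its total variation on the interval is at most $2\pi$, so it can be removed by partial summation.
\end{proof}

\end{document}
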